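# The optimal rate for the covariation of a bivariate Brownian semistationary process observed at endogenous times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the integrated covariance of a bivariate Brownian semistationary process can be estimated when the observation times may depend on the process. If the durations are of order $1/n$ and the rougher component has index $H\neq\frac12$, the minimax rate is $n^{-H/(2H+1)}$, whereas it is $n^{-1/2}$ for semimartingales. The rate is attained for asynchronous random times, with no regularity assumption on the volatility. It cannot be improved even for constant volatility and synchronous stopping times. A feasible central limit theorem holds at every slower rate. The lower bound rests on a causal coupling which makes two different processes agree at all observation times.

## 1 Introduction

The Brownian semistationary ($\mathcal{BSS}$) process
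$$Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,dW_s$$
was proposed by Barndorff-Nielsen and Schmiegel (2009) as a model for turbulence, and is also used for energy prices and rough volatility. When $g(x)$ behaves like $x^{H-1/2}$ near zero, with $H\in(0,1)\setminus\{\frac12\}$, it is not a semimartingale.

Its univariate high-frequency theory is due to Barndorff-Nielsen, Corcuera and Podolskij (2011). Granelli and Veraart (2019) asked whether the quadratic covariation has a counterpart for two such processes which permits inference on their dependence. They proved a central limit theorem at rate $n^{-1/2}$ for the scaled realised covariation, assuming $H<\frac34$ and volatilities which are Hölder continuous of order above $\frac12$. Passeggeri and Veraart (2019) obtained feasible multivariate versions, and Li, Pakkanen and Veraart (2023) treated semicovariances. Chong, Delerue and Li (2021) and Chong, Delerue and Mies (2022) studied sums of such a process and a semimartingale. All of these papers use an equally spaced grid.

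Real observation times are often asynchronous and *endogenous*, that is, dependent on the process. Trades are triggered by price moves (Li et al., 2014), and a laser anemometer records more often when the flow is fast (McLaughlin and Tiederman, 1973). For semimartingales this does little harm. Asynchronicity and endogeneity change the estimator or its limit law, but the rate remains $n^{-1/2}$; see Hayashi and Yoshida (2005), Fukasawa (2010), Li et al. (2014) and Potiron and Mykland (2017).

Much less is known outside that class. Bégyn (2005) and Bardet and Bertrand (2010) consider Gaussian processes at deterministic or independent times. Das et al. (2023) prove a law of large numbers for fractional Brownian motion along level crossings. We are not aware of an optimality result for any fractional process under endogenous sampling.

We show that the semimartingale picture does not carry over, and we find what replaces it. For kernels of power type, with $H$ the smaller of the two indices, the results are as follows.

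1. The integrated covariance can be estimated at rate $r_n=n^{-H/(2H+1)}$ from arbitrary random times with durations of order $1/n$. Volatility and correlation may be any adapted processes satisfying a moment bound.
2. No estimator does better, even if the kernels are known, the volatility is constant and both components are observed at the same stopping times.
3. The loss cannot be detected from the data. Two *independent* processes can be sampled at stopping times so that they look like *exogenously* sampled processes with correlation $r_n$, up to logarithmic factors.
4. A feasible stable central limit theorem holds at every rate slower than $r_n$. No locally uniform one holds at rate $r_n$.

The exponent tends to $\frac14$ as $H\to\frac12$, although it equals $\frac12$ for semimartingales. It is $\frac15$ at Kolmogorov's value $H=\frac13$, and $\frac1{12}$ at the value $H=0.1$ typical of rough volatility. We also allow slowly varying factors in the kernels.

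The main contribution is the lower bound. A fine Haar coefficient of $W$ moves $Y$ at the end of its support and has almost no effect later. (For Brownian motion it has no effect at the end of its support.) We resample these coefficients, by a maximal coupling, so that two processes with different parameters meet exactly, and we observe only when they meet. A feedback drift keeps them close enough for this to happen often. This last device is borrowed from asymptotic couplings in ergodic theory, see Hairer (2002, 2005). The upper bound adapts the subsampling and averaging of Zhang, Mykland and Aït-Sahalia (2005). The central limit theorem uses blocking and the Fourth Moment Theorem, as in Granelli and Veraart (2019).

Section 2 describes the model and the observations, and Section 3 collects three standard tools. The optimal rate is stated in Section 4 and the central limit theorem in Section 5. Section 6 lists some open questions. The lower bounds are proved in Section 7 and the results on the estimator in Section 8.

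## 2 The setting

Let $(\Omega,\mathscr F,(\mathscr F_t)_{t\in\mathbb R},\mathbb P)$ satisfy the usual conditions and carry a pair $W=(W^{(1)},W^{(2)})$ of independent $\mathscr F_t$-Brownian measures on $\mathbb R$. The time horizon is $[0,1]$. We write $\lesssim$ for an inequality up to a constant and $\asymp$ for a two-sided one.

**Definition 2.1.** Let $\sigma$ be a progressively measurable $2\times2$ matrix process with rows $\sigma^{(1)},\sigma^{(2)}$, and put $c=\sigma\sigma^\top$. The bivariate $\mathcal{BSS}$ process and its integrated covariance are
$$Y^{(i)}_t=\int_{-\infty}^t g_i(t-s)\,\sigma^{(i)}_s\,dW_s,\qquad C^{ij}_t=\int_0^t c^{ij}_s\,ds,\qquad i,j\in\{1,2\}.$$

The model of Granelli and Veraart (2019) is the case of a constant correlation $c^{12}/\sqrt{c^{11}c^{22}}$.

### 2.1 Technical assumptions

**Assumption 2.1.** Each kernel $g_i\in L^2(\mathbb R)$ vanishes on $(-\infty,0]$ and is $C^2$ on $(0,\infty)$, with $g_i',g_i''\in L^2((x,\infty))$ for every $x>0$. Near zero, $g_i$ is positive and regularly varying with index $\delta_i\in(-\frac12,\frac12)\setminus\{0\}$, and $x|g_i'(x)|+x^2|g_i''(x)|\lesssim g_i(x)$.

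The standard example is the Gamma kernel $g_i(x)=b_ix^{\delta_i}e^{-\lambda_ix}$, with $b_i,\lambda_i>0$. We put $H_i=\delta_i+\frac12$ and fix constants $q>\max(4,1/H_1,1/H_2)$, $\Lambda\ge2$ and $p\ge4$.

**Assumption 2.2.** $\sup_{s\in\mathbb R}\|\sigma_s\|_{L^q}\le\Lambda$.

No continuity of $\sigma$ is required, and $\sigma$ may depend on $W$ in any adapted way. The process $Y$ has a continuous version, which we use throughout.

### 2.2 Discrete observations and scaling factor

Component $i$ is observed on a finite random set $S^{(i)}\subset[0,1]$ containing $0$. The *data* are the pairs $(s,Y^{(i)}_s)$ for $s\in S^{(i)}$ and $i=1,2$. An *estimator* is a measurable function of the data. In particular, the times are observed, but the rule generating them is unknown.

Define the age of the latest observation and the previous-tick process by
$$A^{(i)}_t=t-\max\big(S^{(i)}\cap[0,t]\big),\qquad \bar Y^{(i)}_t=Y^{(i)}_{t-A^{(i)}_t}.$$

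**Assumption 2.3.** $\mathbb E\big[(nA_t^{(i)})^p\big]\le1$ for all $t\in[0,1]$ and $i=1,2$.

This covers every scheme with mesh at most $1/n$, as well as Poisson sampling with intensity a large multiple of $n$.

For fixed kernels we consider two classes of models.

- $\mathcal M_n$ contains all models satisfying Assumptions 2.2 and 2.3.
- $\mathcal M_n^0\subset\mathcal M_n$ contains those in which $S^{(1)}=S^{(2)}$ consists of stopping times, and $\sigma$ equals the identity on $(-\infty,0]$ and a deterministic constant on $(0,\infty)$.

Write $\nabla_\ell f(t)=f(t)-2f(t-\ell)+f(t-2\ell)$. The scaling factors are
$$\tau_i(h)=\|g_i-g_i(\cdot-h)\|_{L^2},\qquad \kappa_{ij}(h)=\langle\nabla_hg_i,\nabla_hg_j\rangle_{L^2}.$$
Let also $g_i^h(x)=g_i(hx)/g_i(h)$ and $\varphi_i(x)=\nabla_1x_+^{\delta_i}$.

**Lemma 2.2.** *Under Assumption 2.1, the following hold as $h\to0$.*

*(a) The ratio $\tau_i(h)/(\sqrt h\,g_i(h))$ has a positive limit. For every $\nu>0$,*
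$$(x/y)^{H_i+\nu}\lesssim\tau_i(x)/\tau_i(y)\lesssim(x/y)^{H_i-\nu},\qquad 0<x\le y\le1.\tag{2.1}$$

*(b) For some $x_0\in(0,1]$, the functions $\varphi_i^h=(\nabla_1g_i^h)1_{(0,x_0/h]}$ converge pointwise to $\varphi_i$. They are dominated by a function $\Phi$ with $\int_0^\infty(\Phi+(1+x)\Phi^2)\,dx<\infty$. Moreover, $\|\nabla_1g^h_i-\varphi_i^h\|_{L^2}\lesssim h$.*

*(c) We have $\kappa_{ij}(h)=hg_i(h)g_j(h)\big(k_{ij}(h)+O(h^2)\big)$, where $k_{ij}(h)=\langle\varphi_i^h,\varphi_j^h\rangle$ converges to*
$$k_{ij}=\frac{\Gamma(1+\delta_i)\Gamma(1+\delta_j)}{\pi}\cos\frac{\pi(\delta_i-\delta_j)}2\int_0^\infty\frac{(2-2\cos z)^2}{z^{2+\delta_i+\delta_j}}\,dz>0.$$

Finally, let $r_{i,n}$ be the smallest positive solution of
$$r\,\tau_i(r^2)=\tau_i(1/n),\tag{2.2}$$
and put $r_n^{ij}=\max(r_{i,n},r_{j,n})$. By Lemma 2.2, $r_{i,n}$ is regularly varying in $n$ with index $-H_i/(2H_i+1)$. If $g_i(x)\asymp x^{\delta_i}$ near zero for both kernels, then
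$$r_n^{ij}\asymp n^{-H/(2H+1)},\qquad H=\min(H_i,H_j).$$

## 3 Pathway to the proofs

We recall three standard results in the form we need.

**Lemma 3.1 (Maximal coupling).** *Let $\pi,\pi'$ be probability densities on $\mathbb R$ and let $w\in(0,1]$. There are random variables $X\sim\pi$, $X'\sim\pi'$ and $\chi\sim\mathrm{Bernoulli}(w)$, with $\chi$ independent of $X'$, such that*
$$\mathbb P(\chi=1,\,X=X')\ge\int\min(\pi,w\pi').$$

*Proof.* Place the density $\min(\pi,w\pi')$ on the set $\{x=x',\chi=1\}$. What remains of the laws of $X$ and of $(X',\chi)$ are two measures of equal mass. Couple them by their normalised product. ∎

This joint law depends measurably on $(\pi,\pi')$. Hence $(X',\chi)$ can be generated measurably from $X$, the two densities and an independent uniform variable.

**Lemma 3.2 (Cost of a drift).** *Let $B$ be a Brownian motion and $\mu$ an adapted centred Gaussian process with $\mathbb E\int_0^1\mu_t^2dt\le u^2\le\frac1{16}$. Then $Z=\exp(-\int_0^1\mu\,dB-\frac12\int_0^1\mu^2dt)$ is the density of a probability measure $\mathbb Q$, and*
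$$d_{TV}(\mathbb P,\mathbb Q)\le u/2,\qquad \mathbb E[Z^2]\le\sqrt2.$$

*Proof.* Diagonalising the covariance of $\mu$ gives $\mathbb E\exp(6\int\mu^2)\le(1-12u^2)^{-1/2}\le2$, so Novikov's condition holds. The Cauchy–Schwarz inequality gives $\mathbb E[Z^2]\le(\mathbb E\exp(6\int\mu^2))^{1/2}$. Since $-\mathbb E\log Z\le u^2/2$, Pinsker's inequality gives the bound in total variation. ∎

**Theorem 3.3 (Fourth Moment Theorem).** *Let $F_n$ be vectors of double Wiener integrals with respect to $W$. Suppose that their covariance matrices converge and that their kernels tend to zero in operator norm. Then $F_n$ converges $\mathscr F$-stably to a centred Gaussian vector which has the limiting covariance and is independent of $\mathscr F$.*

*Proof.* We have $\|f\otimes_1f\|\le\|f\|_{op}\|f\|$. Apply Theorems 5.2.7 and 6.2.3 of Nourdin and Peccati (2012) to $F_n$ together with finitely many single Wiener integrals. This gives the claim with $\sigma(W)$ in place of $\mathscr F$. Since $F_n$ is $\sigma(W)$-measurable, conditioning on $W$ extends it to $\mathscr F$. ∎

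## 4 The optimal rate for the covariation

Assumption 2.1 is in force from now on.

### 4.1 A uniform upper bound

For a small lag $\ell$, define the *averaged realised covariation*
$$\hat C^{ij}_t(\ell)=\frac1{\kappa_{ij}(\ell)}\int_{2\ell}^{t\vee2\ell}\nabla_\ell\bar Y^{(i)}_u\;\nabla_\ell\bar Y^{(j)}_u\,du.$$
The integrand is piecewise constant, so this is a finite sum.

**Theorem 4.1 (Upper bound).** *There is $\ell_0>0$ such that, uniformly over $\mathcal M_n$ and $1/n\le\ell\le\ell_0$,*
$$\mathbb E\sup_{t\le1}\big|\hat C^{ij}_t(\ell)-C^{ij}_t\big|\lesssim\sqrt\ell+\frac{\tau_i(1/n)}{\tau_i(\ell)}+\frac{\tau_j(1/n)}{\tau_j(\ell)}.$$

### 4.2 Indistinguishable models

Put
$$\sigma^{11}_\varepsilon=\begin{pmatrix}1+\varepsilon&0\\0&1\end{pmatrix},\qquad\sigma^{12}_\varepsilon=\begin{pmatrix}\sqrt{1-\varepsilon^2}&\varepsilon\\0&1\end{pmatrix}.$$
Replacing the identity by $\sigma_\varepsilon^{1j}$ on $(0,\infty)$ increases $C_1^{1j}$ by at least $\varepsilon$.

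**Theorem 4.2 (Coupling).** *There is $c_0>0$ such that the following holds for $j=1,2$ and all large $n$. Suppose that*
$$0<\ell\le1,\qquad 0<\varepsilon\le\sqrt\ell/4,\qquad\varepsilon\,\tau_1(\ell)\le c_0\,\tau_1(1/n).$$
*Then $\mathcal M_n^0$ contains a model with identity volatility and a model with volatility $\sigma^{1j}_\varepsilon$ on $(0,\infty)$ whose data laws are within $\varepsilon/(2\sqrt\ell)$ in total variation.*

### 4.3 The minimax theorem

Combining these two theorems gives our main result.

**Theorem 4.3 (Optimal rate).** *Let $\mathcal M_n^0\subset\mathcal C_n\subset\mathcal M_n$. For all $i,j\in\{1,2\}$,*
$$\inf_{T_n}\ \sup_{\mathcal C_n}\ \mathbb E\big|T_n-C_1^{ij}\big|\asymp r_n^{ij},$$
*where the infimum is over all estimators. The rate is attained by $\hat C^{ij}_1(\ell)$ with $\ell=(r_n^{ij})^2$. Moreover, for some $c_1>0$ and all large $n$,*
$$\inf_{T_n}\ \sup_{\mathcal M^0_n}\ \mathbb P\big(|T_n-C_1^{ij}|\ge c_1r_n^{ij}\big)\ge\tfrac13.$$

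So stopping times are as harmful, in terms of rates, as times chosen with knowledge of the whole future path.

**Remark 4.4.** Compare this with the martingale $Y=\int\sigma\,dW$, where $\sigma$ is bounded, observed at synchronous stopping times. By Itô's formula and the Burkholder–Davis–Gundy inequality, the mean squared error of the realised covariation is at most a constant times the expected sum of squared durations. That expectation equals $2\int_0^1\mathbb E[A_t]\,dt\le2/n$.

### 4.4 Spurious correlation

One might hope to test for endogeneity, and to use root-$n$ methods if none is found. The next result rules this out.

**Theorem 4.5 (Undetectable endogeneity).** *Let $K>2+4/(1-H_1)$ and $0<\varepsilon_n\le r_{1,n}(\log n)^{-K}$. There are two sequences of models in which*
$$S^{(1)}=S^{(2)}=\{0\}\cup\{k/n:\chi_k=1\},$$
*where $\chi_1,\dots,\chi_n$ are independent fair coin tosses and $\chi_k$ is $\mathscr F_{k/n}$-measurable, such that:*

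1. *in the first, $\sigma$ is the identity, so that $Y^{(1)}$ and $Y^{(2)}$ are independent;*
2. *in the second, $\sigma=\sigma^{12}_{\varepsilon_n}$ on $(0,\infty)$, and the coin tosses are independent of $W$;*
3. *the total variation distance between the two data laws tends to zero.*

We may take $\varepsilon_n$ larger than $n^{-1/2}$ by a power of $n$. Consider any test which consistently detects such a correlation under exogenous sampling. In the first model it rejects the true hypothesis of independence with probability tending to one.

**Remark 4.6.** Suppose that Assumption 2.3 is strengthened to a deterministic bound $1/n$ on the mesh. The lower bound of Theorem 4.3 for $C_1^{12}$ then still holds up to a power of $\log n$. To see this, apply Theorem 4.5 with $\lceil3n\log n\rceil$ in place of $n$, and add an observation whenever the age reaches $1/n$. With probability tending to one, none is added.

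## 5 A central limit theorem for the averaged realised covariation

In this section $Y$ is a fixed process satisfying Assumption 2.2. For each $n$ it is observed on sets satisfying Assumption 2.3.

### 5.1 The central limit theorem

Fix $i,j$, let $\Psi(y)=\int\varphi_i(x)\varphi_j(x+y)\,dx$, and put
$$\beta_1=\frac1{k_{ij}^2}\int\Psi(y)^2dy,\qquad\beta_2=\frac1{k_{ij}^2}\int\Psi(y)\Psi(-y)\,dy,\qquad v_s=\beta_1c_s^{ii}c_s^{jj}+\beta_2(c_s^{ij})^2.$$

**Theorem 5.1 (Central limit theorem).** *Let $\ell_n\to0$ and $\sqrt{\ell_n}/r_n^{ij}\to\infty$. Then, $\mathscr F$-stably in $C[0,1]$,*
$$\Big(\ell_n^{-1/2}\big(\hat C_t^{ij}(\ell_n)-C_t^{ij}\big)\Big)_{t\in[0,1]}\Longrightarrow\Big(\int_0^t\sqrt{v_s}\,d\mathsf B_s\Big)_{t\in[0,1]},$$
*where $\mathsf B$ is a Brownian motion independent of $\mathscr F$, defined on an extension of the probability space.*

*Further, let $m_n\to\infty$ be integers with $m_n\sqrt{\ell_n}\to0$. Let $\hat c^{ij}_k$ be $m_n$ times the increment of $\hat C^{ij}(\ell_n)$ over $[(k-1)/m_n,k/m_n]$, and put*
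$$\hat\Sigma_n=\frac1{m_n}\sum_{k=1}^{m_n}\big(\beta_1\hat c_k^{ii}\hat c_k^{jj}+\beta_2(\hat c_k^{ij})^2\big).$$
*If $\int_0^1c^{ii}_sc^{jj}_sds>0$ almost surely, then*
$$\frac{\hat C_1^{ij}(\ell_n)-C_1^{ij}}{(\ell_n\hat\Sigma_n)^{1/2}}\Longrightarrow N(0,1).$$

The condition on $\ell_n$ reflects an obstruction which applies to every estimator.

**Proposition 5.2.** *Let $T_n$ be estimators and $s_n>0$ constants. Suppose that $(T_n-C_1^{ij})/s_n\Rightarrow N(0,1)$ along every sequence of models in $\mathcal M_n^0$ whose volatilities tend to the identity. Then $s_n/r_n^{ij}\to\infty$.*

### 5.2 Unknown Gamma kernels

For Gamma kernels the dependence can be estimated without knowing any parameter. The statistic $R^{ij}(\ell)=\kappa_{ij}(\ell)\hat C_1^{ij}(\ell)$ involves only the data. Put
$$\hat H_i(\ell)=\frac12\log_2\frac{R^{ii}(2\ell)}{R^{ii}(\ell)},\qquad\tilde H=\min_i\hat H_i(n^{-1/2}).$$
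Let $\hat\ell$ be the largest power of $2$ not exceeding $n^{-2\tilde H/(2\tilde H+1)}$. Let $\hat k_{ij}$ be $k_{ij}$ evaluated at $\delta_i=\hat H_i(\hat\ell)-\frac12$.

**Proposition 5.3.** *Let both kernels be Gamma kernels, let $H=\min(H_1,H_2)$, and suppose that $C^{11}_1C^{22}_1>0$ almost surely. Then*
$$\frac{\sqrt{\hat k_{11}\hat k_{22}}}{\hat k_{12}}\ \frac{R^{12}(\hat\ell)}{\sqrt{R^{11}(\hat\ell)R^{22}(\hat\ell)}}=\frac{C_1^{12}}{\sqrt{C_1^{11}C_1^{22}}}+O_{\mathbb P}\big(n^{-H/(2H+1)}\big).$$

This rate is optimal, since $C_1^{11}=C_1^{22}=1$ in both models of Theorem 4.2 when $j=2$.

## 6 Conclusion

The integrated covariance of a $\mathcal{BSS}$ process can be recovered from arbitrary random observation times, as it can for a semimartingale. The root-$n$ rate, however, is lost for every $H\neq\frac12$, and the exact price is given by (2.2). Root-$n$ inference therefore needs an assumption on the sampling mechanism which the data cannot verify.

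Several questions remain. We do not know whether a logarithmic factor is needed in Remark 4.6. The proof of Proposition 5.3 estimates $H$ at the rate $n^{-H/(2H+1)}$, but we have not proved a matching lower bound for that parameter. Finally, our lower bounds concern an unknown sampling rule, and faster rates may be possible for a known rule such as level crossings.

## 7 Proofs for the lower bounds

In this section we write $g,\delta,H,\tau$ for $g_1,\delta_1,H_1,\tau_1$.

### 7.1 Proof of Lemma 2.2

Choose $b$ with $|\delta_1|,|\delta_2|<b<\frac12$. By Potter's bound (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6) and Assumption 2.1, there is $x_0$ such that, for small $h$ and $k=1,2$,
$$g^h(x)\lesssim x^{-b}\quad(0<x\le3),\qquad|(g^h)^{(k)}(x)|\lesssim x^{b-k}\quad(1\le x\le x_0/h).$$
Thus, on $(0,x_0/h]$, the $k$-th difference of $g^h$ at lag one is dominated by a multiple of
$$1_{(0,3]}(x)\sum_{l=0}^2|x-l|^{-b}+1_{(3,\infty)}(x)\,x^{b-k}.$$
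On $(x_0/h,\infty)$ its $L^2$-norm is $\lesssim h^k/(\sqrt h\,g(h))=o(h^{k-1})$. Also, $g^h(x)\to x_+^\delta$ pointwise. The same holds for $g_2$.

Dominated convergence now gives the limit in (a), part (b), and part (c) with $k_{ij}=\langle\varphi_i,\varphi_j\rangle$. The formula for $k_{ij}$ is Plancherel's identity, because $\varphi_i$ has Fourier transform $\Gamma(1+\delta_i)(\mathrm iz)^{-1-\delta_i}(1-e^{-\mathrm iz})^2$. Finally, $\tau$ is continuous and positive on $(0,1]$ and regularly varying with index $H$, so (2.1) is again Potter's bound. ∎

### 7.2 The influence of a Haar coefficient

Let $h=1/m$ for a large integer $m$, let $t_k=kh$, and let $\eta,\ell\in(0,1]$. Define
$$e=\frac{1_{(0,\eta h/2]}-1_{(\eta h/2,\eta h]}}{\sqrt{\eta h}},\qquad a_k=\int e(x)\,g(x+kh)\,dx,\quad k\ge0.$$
So $a_k$ is the effect on $Y^{(1)}$ of a Haar coefficient of the noise, $k$ grid steps later. Let further
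$$\psi_\ell(x)=\ell^{-1}e^{-x/\ell}1_{\{x>0\}},\qquad\tilde g=g-g*\psi_\ell,\qquad\vartheta=\frac1{|a_0|}\Big(\sum_{k\ge1}a_k^2+\varepsilon^2\|\tilde g\|_{L^2}^2\Big)^{1/2}.$$

**Lemma 7.1.** *For small $h$, uniformly in $\eta$, $\ell$ and $\varepsilon$,*
$$\vartheta\lesssim\eta^{(1-H)/2}+\frac{\varepsilon\,\tau(\ell)}{\eta\,\tau(h)}.$$

*Proof.* As $\eta h\to0$,
$$\frac{a_0}{\sqrt{\eta h}\,g(\eta h)}\to\int_0^{1/2}x^\delta dx-\int_{1/2}^1x^\delta dx=\frac{2^{-\delta}-1}{1+\delta}.$$
The limit is non-zero precisely because $\delta\ne0$. By Lemma 2.2(a),
$$|a_0|\asymp\tau(\eta h)\gtrsim\eta^{(1+H)/2}\tau(h).$$
Next, the Cauchy–Schwarz inequality and Karamata's theorem give
$$\sum_{k\ge1}a_k^2\le\int_h^\infty\big(g(x)-g(x+\eta h/2)\big)^2dx\le(\eta h)^2\int_h^\infty g'(x)^2dx\lesssim\eta^2hg(h)^2\asymp\eta^2\tau(h)^2.$$
Finally, $\tau$ is subadditive, so (2.1) gives $\tau(s)\lesssim(1+s/\ell)\tau(\ell)$ for all $s>0$. Hence $\|\tilde g\|_{L^2}\le\int\psi_\ell(s)\tau(s)\,ds\lesssim\tau(\ell)$. ∎

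### 7.3 The coupling

Let $\varepsilon\le\sqrt\ell/4$, and let $(\alpha_1,\alpha_2)$ be the first row of $\sigma_\varepsilon^{1j}$. Since $\varepsilon\le\frac14$,
$$|\alpha_1-1|\le\varepsilon,\qquad(\alpha_1-1)^2+\alpha_2^2\le2\varepsilon^2\min(1,\alpha_1^2).\tag{7.1}$$

Under a measure $\mathbb P$, take two-sided Brownian motions $B,V$ and uniform variables $U_1,\dots,U_m$, all independent. Put $\xi_k=\int e(t_k-s)\,dB_s$. On the $k$-th cell, write
$$B_t-B_{t_{k-1}}=B^k_t+\xi_k\int_{t_{k-1}}^te(t_k-s)\,ds,\qquad t\in[t_{k-1},t_k].\tag{7.2}$$
The Gaussian process $B^k$ is independent of $\xi_k$.

Let $\mathscr G_k$ be generated by $(B_s,V_s)_{s\le t_k}$ and $U_1,\dots,U_k$. Let $\mathscr H_k$ be generated by $\mathscr G_{k-1}$, $B^k$ and $(V_s)_{s\le t_k}$. Then $(\xi_k,U_k)$ is independent of $\mathscr H_k$.

A *rule* chooses, successively for $k=1,\dots,m$, variables $\xi_k'\in\mathbb R$ and $\chi_k\in\{0,1\}$ such that
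$$(\xi_k',\chi_k)\text{ is }\mathscr G_k\text{-measurable},\qquad\xi'_k\text{ is }N(0,1)\text{ and independent of }\mathscr H_k.\tag{7.3}$$

Given a rule, define $\tilde B$ by replacing $\xi_k$ with $\xi_k'$ in (7.2), keeping the increments of $B$ outside $[0,1]$. Put $N=(\alpha_1-1)\tilde B+\alpha_2V$ and
$$Y_t=\int_{-\infty}^tg(t-s)\,dB_s,\qquad Y'_t=\int_{-\infty}^tg(t-s)\,d\tilde B_s+\int_0^t\tilde g(t-s)\,dN_s.$$
Put also $Y^{(2)}_t=\int_{-\infty}^tg_2(t-s)\,dV_s$ and $S=\{0\}\cup\{t_k:\chi_k=1\}$.

The next lemma shows that $S$ consists of stopping times in two models at once. The two models have different filtrations.

**Lemma 7.2.** *For every rule there are filtrations $(\mathscr F_t)$ and $(\mathscr F'_t)$, in both of which $S$ consists of stopping times, and a measure $\mathbb Q$, with the following properties.*

*(a) Under $(\mathbb P,\mathscr F_t)$, the pair $(Y,Y^{(2)})$ is a $\mathcal{BSS}$ process with identity volatility.*

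*(b) Under $(\mathbb Q,\mathscr F'_t)$, the pair $(Y',Y^{(2)})$ is, on $[0,1]$, a $\mathcal{BSS}$ process whose volatility is the identity up to time zero and $\sigma_\varepsilon^{1j}$ afterwards.*

*(c) The density $Z=d\mathbb Q/d\mathbb P$ is a function of $(\tilde B,V)$. Moreover, $\mathbb E[Z^2]\le\sqrt2$ and $d_{TV}(\mathbb P,\mathbb Q)\le\varepsilon/(2\sqrt\ell)$.*

*Proof.* For $t\in[t_k,t_{k+1})$, take the usual augmentations of
$$\mathscr F_t=\mathscr G_k\vee\sigma(B_s,V_s:s\le t),\qquad\mathscr F'_t=\mathscr G_k\vee\sigma(\tilde B_s,V_s:s\le t).$$
For $t<0$, use the filtration generated by the increments of $(B,V)$. Both families are increasing, since $(\tilde B_s)_{s\le t_k}$ is $\mathscr G_k$-measurable. Both contain $\chi_k$ at time $t_k$. Part (a) is then clear.

By (7.3), the increments of $(\tilde B,V)$ on the $k$-th cell are independent of $\mathscr G_{k-1}$ and have the same law as those of $(B,V)$. They are also $\mathscr G_k$-measurable. By induction, the increments of $(\tilde B,V)$ after $t_k$ form a Brownian motion independent of $\mathscr G_k$. Hence $(\tilde B,V)$ is an $\mathscr F'_t$-Brownian motion under $\mathbb P$.

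For $t\in[0,1]$ define
$$\mu_t=-\frac1{\alpha_1}\int_0^t\psi_\ell(t-s)\,dN_s,$$
let $\mu=0$ elsewhere, and put $dB'=d\tilde B+\mu\,dt$. The process $\mu$ is centred Gaussian, and (7.1) gives $\mathbb E\int_0^1\mu_t^2dt\le\varepsilon^2/\ell$. Lemma 3.2, applied to $\tilde B$, provides $\mathbb Q$ and part (c).

By Girsanov's theorem, $(B',V)$ is an $\mathscr F'_t$-Brownian motion under $\mathbb Q$. On $(0,1]$ we have
$$\alpha_1dB'_t+\alpha_2dV_t=d\tilde B_t+dN_t-\Big(\int_0^t\psi_\ell(t-s)\,dN_s\Big)dt.$$
Integrating the kernel against both sides and using the stochastic Fubini theorem yields
$$Y'_t=\int_{-\infty}^0g(t-s)\,dB'_s+\int_0^tg(t-s)\,(\alpha_1dB'_s+\alpha_2dV_s).$$
This is (b). ∎

We next compare the two processes at a grid point. Separating the contribution of the latest Haar coefficient gives
$$Y_{t_k}=y_k+a_0\xi_k,\qquad Y'_{t_k}=y'_k+a_0'\xi'_k,\qquad a_0'=a_0+(\alpha_1-1)\langle e,\tilde g\rangle.$$
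Here $y_k,y_k'$ are $\mathscr H_k$-measurable and involve only the first $k-1$ steps of the rule. Given $\mathscr H_k$, the two variables therefore have the densities $\pi_k$ of $N(y_k,a_0^2)$ and $\pi'_k$ of $N(y'_k,a_0'^2)$. Put $\Delta_k=(y_k'-y_k)/|a_0|$.

**Lemma 7.3.** *For every rule, $|a_0'/a_0-1|\le\vartheta$ and*
$$\mathbb P(|\Delta_k|>x)\le6\exp\big(-x^2/(32\vartheta^2)\big),\qquad x>0.$$

*Proof.* The first claim follows from (7.1). For the second, write
$$y_k'-y_k=\sum_{l<k}a_{k-l}\xi_l'-\sum_{l<k}a_{k-l}\xi_l+\Big(\int_0^{t_k}\tilde g(t_k-s)\,dN_s-(a_0'-a_0)\xi'_k\Big).$$
The three terms need not be jointly Gaussian. However, each is centred Gaussian, being a linear functional of $B$ or of $(\tilde B,V)$.

The first two have standard deviation at most $\vartheta|a_0|$. The third is an integral minus its orthogonal projection onto $\xi_k'$, so by (7.1) its standard deviation is at most $\sqrt2\,\vartheta|a_0|$. Since $2+\sqrt2<4$, a union bound finishes the proof. ∎

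### 7.4 Proof of Theorem 4.2

Suppose for the moment that
$$\vartheta\le\frac1{8\sqrt{2p+2}}.\tag{7.4}$$
At step $k$, apply Lemma 3.1 with $w=1$ to $\pi_k$ and $\pi'_k$, generating $Y'_{t_k}$ from $Y_{t_k}$ and $U_k$. This defines $\xi_k'=(Y'_{t_k}-y_k')/a_0'$. Put
$$\chi_k=1_{\{Y_{t_k}=Y'_{t_k}\}}.$$
Then (7.3) holds. Since also $Y_0=Y_0'$, the data in the two models of Lemma 7.2 are *the same random element*. Their laws under $\mathbb P$ and $\mathbb Q$ are thus within $\varepsilon/(2\sqrt\ell)$ in total variation. It remains to check Assumption 2.3 under both measures.

On the interval $|y-y'_k|\le|a_0|$, both densities are at least an absolute constant times $|a_0|^{-1}e^{-\Delta_k^2}$. Hence, for an absolute constant $c_2>0$,
$$\mathbb P(\chi_k=1\mid\mathscr H_k)\ge c_2e^{-\Delta_k^2}.$$

Consider $L\ge2$ consecutive indices. Either $\Delta_k^2>\frac12\log L$ for one of them, or each has conditional success probability at least $c_2L^{-1/2}$. By Lemma 7.3, successive conditioning and (7.4), the probability that all of them have $\chi_k=0$ is at most
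$$6L^{1-1/(64\vartheta^2)}+(1-c_2L^{-1/2})^L\lesssim L^{-2p-1}.$$

If the age $A_t$ is at least $Lh$, then the last $L$ grid points up to $t$ were all missed. It follows that $\mathbb E[A_t^{2p}]\lesssim h^{2p}$ uniformly in $t$. By Lemma 7.2(c) and the Cauchy–Schwarz inequality,
$$\mathbb E_{\mathbb P}[A_t^p]+\mathbb E_{\mathbb Q}[A_t^p]\le(K_ph)^p$$
for an integer $K_p$ depending only on $p$. Assumption 2.3 therefore holds if $m=K_pn$.

With this choice $\tau(h)\asymp\tau(1/n)$, so Lemma 7.1 gives $\vartheta\lesssim\eta^{(1-H)/2}+c_0/\eta$. Choosing first $\eta$ and then $c_0$ small enough ensures (7.4). ∎

**Remark 7.4.** A finite non-zero quadratic variation does not prevent the loss. For $g(x)=(1+x^\delta)e^{-x}$ with $0<\delta<\frac12$, we have $|a_0|\asymp(\eta h)^{\delta+1/2}$, $\sum_{k\ge1}a_k^2\lesssim\eta^2h^{2\delta+1}$ and $\|\tilde g\|_{L^2}\lesssim\sqrt\ell$. The same construction with $\ell\asymp\varepsilon^2$ gives the lower bound $n^{-(2\delta+1)/4}$. This is slower than $n^{-1/2}$ throughout the range.

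### 7.5 Proof of Theorem 4.3

The upper bound follows from Theorem 4.1, (2.1) and (2.2).

For the lower bound we may assume, by symmetry, that $i=1$ and $r_n^{ij}=r_{1,n}$. Apply Theorem 4.2 with $\ell=r_{1,n}^2$ and $\varepsilon=\min(c_0,\frac14)\,r_{1,n}$. The two values of $C_1^{1j}$ differ by at least $\varepsilon$, and the two data laws are within $\frac18$.

No estimate can lie strictly within $\varepsilon/2$ of both values. The two probabilities of an error of at least $\varepsilon/2$ therefore add up to at least $\frac78$, and one of them exceeds $\frac13$. ∎

### 7.6 Proof of Theorem 4.5

Take $j=2$, $m=n$, $\ell=r_{1,n}^2$ and $\eta=(\log n)^{-K'}$, where $4/(1-H)<K'<K-2$. By Lemma 7.1 and (2.2), $\vartheta\le(\log n)^{-2}$ for large $n$.

At step $k$, apply Lemma 3.1 with $w=\frac12$, and let $\chi_k$ be the Bernoulli variable it provides. Then $\xi_k'$ and $\chi_k$ are independent of each other and jointly independent of $\mathscr H_k$. Consequently the $\chi_k$ are independent fair coin tosses, and the whole sequence is independent of $(\tilde B,V)$.

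This remains true under $\mathbb Q$, by Lemma 7.2(c). Since $(B',V)$ is a function of $(\tilde B,V)$, the two models of Lemma 7.2 satisfy claims 1 and 2.

For claim 3, note that
$$\mathbb P(\chi_k=1,\ Y_{t_k}\ne Y'_{t_k}\mid\mathscr H_k)\le\int\big(\tfrac12\pi_k'-\pi_k\big)_+.$$
Suppose that $|\Delta_k|\le1/\log n$. At $y=y_k'+|a_0'|z$ with $|z|\le2\sqrt{\log n}$, we have
$$\Big|\log\frac{\pi'_k(y)}{\pi_k(y)}\Big|\lesssim\vartheta+\Delta_k^2+|\Delta_kz|+\vartheta z^2\lesssim(\log n)^{-1/2}.$$
For large $n$ the integrand thus vanishes at all such $y$, and the remaining $y$ have $\pi'_k$-mass at most $2n^{-2}$. By Lemma 7.3,
$$\mathbb P(Y_s\ne Y'_s\text{ for some }s\in S)\le n\big(2n^{-2}+6e^{-(\log n)^2/32}\big)\to0.$$
Finally, $d_{TV}(\mathbb P,\mathbb Q)\le\varepsilon_n/(2r_{1,n})\to0$. ∎

### 7.7 Proof of Proposition 5.2

Suppose not. By symmetry we may assume that $i=1$ and that $s_n\le Kr_{1,n}$ along a subsequence, for some constant $K$.

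For a large constant $R$, put $u=c_0R^{-2H}/2$, $\varepsilon=ur_{1,n}$ and $\ell=R^2r_{1,n}^2$. By regular variation, $\varepsilon\tau(\ell)\sim\frac12c_0\tau(1/n)$. Theorem 4.2 thus gives two models whose data laws are within $u/(2R)$.

Consider the event that $T_n$ does not exceed the value of $C_1^{1j}$ in the first model. Its probability tends to $\frac12$ in the first model. In the second, its upper limit along the subsequence is at most $\mathbb P(\mathcal N\le-u/K)$, where $\mathcal N$ is standard normal. Therefore
$$\mathbb P(0\le\mathcal N\le u/K)\le u/(2R).$$
As $R\to\infty$ the left-hand side is asymptotic to $u/(K\sqrt{2\pi})$, which is a contradiction. ∎

## 8 Proofs for the averaged realised covariation

We first remove the observation times. We then reduce the error to a double stochastic integral, and finally freeze the volatility on blocks. In this section $\|\cdot\|_r$ denotes the norm of $L^r(\Omega)$.

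### 8.1 The sampling error

The Burkholder–Davis–Gundy and Minkowski inequalities give $\|Y^{(i)}_t-Y^{(i)}_s\|_q\lesssim\tau_i(|t-s|)$. Let $O_t(h)$ be the oscillation of $Y^{(i)}$ on $[(t-h)\vee0,t]$. By dyadic chaining, (2.1) and $qH_i>1$,
$$\|O_t(h)\|_q\lesssim\sum_{k\ge0}2^{k/q}\tau_i(2^{-k}h)\lesssim\tau_i(h),\qquad h\le1.$$
Pathwise, we have
$$|Y^{(i)}_t-\bar Y^{(i)}_t|\le O_t(1/n)+\sum_{k\ge0}O_t\big(1\wedge2^{k+1}/n\big)\,1_{\{nA^{(i)}_t>2^k\}}.$$
Choose $\nu<1-H_i$. Hölder's inequality, (2.1) and Assumption 2.3 give
$$\|Y^{(i)}_t-\bar Y^{(i)}_t\|_2\lesssim\tau_i(1/n)\sum_{k\ge0}2^{k(H_i+\nu)}2^{-kp/4}\lesssim\tau_i(1/n).$$

Let $\tilde C^{ij}$ be defined like $\hat C^{ij}(\ell)$, with $Y$ in place of $\bar Y$. We have $\|\nabla_\ell Y_u^{(i)}\|_2\lesssim\tau_i(\ell)$ and $\kappa_{ij}(\ell)\asymp\tau_i(\ell)\tau_j(\ell)$. For $\ell\ge1/n$, the Cauchy–Schwarz inequality therefore yields
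$$\mathbb E\sup_{t\le1}|\hat C^{ij}_t(\ell)-\tilde C^{ij}_t|\lesssim\frac{\tau_i(1/n)}{\tau_i(\ell)}+\frac{\tau_j(1/n)}{\tau_j(\ell)}.\tag{8.1}$$

### 8.2 Reduction to a double integral

Put
$$f_i(x)=\ell^{-1/2}\varphi_i^\ell(x/\ell),\qquad X^{(i)}_u=\int f_i(u-s)\,\sigma_s^{(i)}dW_s.$$
By Lemma 2.2(b), $f_i$ is supported in $(0,1]$ and
$$\|f_i\|_{L^2}\lesssim1,\qquad\|f_i\|_{L^1}\lesssim\sqrt\ell,\qquad\int xf_i(x)^2dx\lesssim\ell.\tag{8.2}$$
By Lemma 2.2(b) and (c),
$$\mathbb E\sup_{t\le1}\Big|\tilde C^{ij}_t-\frac1{k_{ij}(\ell)}\int_{2\ell}^{t\vee2\ell}X_u^{(i)}X_u^{(j)}du\Big|\lesssim\ell.$$

For an interval $I\subset[0,1]$, let $K_I(s,s')=\int_If_i(u-s)f_j(u-s')\,du$. For progressively measurable row vectors $\mathsf x,\mathsf y$, define
$$J_I[\mathsf x,\mathsf y]=\iint_{s'<s}K_I(s,s')\,(\mathsf y_{s'}dW_{s'})(\mathsf x_sdW_s)+\iint_{s<s'}K_I(s,s')\,(\mathsf x_sdW_s)(\mathsf y_{s'}dW_{s'}).$$
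These are iterated Itô integrals. Itô's product rule and the stochastic Fubini theorem give
$$\int_IX_u^{(i)}X_u^{(j)}du=\int f_i(x)f_j(x)\int_Ic^{ij}_{u-x}\,du\,dx+J_I[\sigma^{(i)},\sigma^{(j)}].$$

Take $I=(2\ell,t\vee2\ell]$, and write $J_t$ for the last term. The intervals $I-x$ and $(0,t]$ differ by a subset of $[-1,1]$ of measure at most $2x+4\ell$. By Hölder's inequality,
$$\Big|\int_Ic^{ij}_{u-x}\,du-C_t^{ij}\Big|\le(2x+4\ell)^{1-2/q}\,\|c^{ij}\|_{L^{q/2}([-1,1])}.$$
Since $\int f_if_j=k_{ij}(\ell)$, we conclude from (8.2) that
$$\mathbb E\sup_{t\le1}\Big|\tilde C_t^{ij}-C_t^{ij}-\frac{J_t}{k_{ij}(\ell)}\Big|\lesssim\ell^{1-2/q}=o(\sqrt\ell).\tag{8.3}$$
No continuity of $c$ was needed, because averaging over $u$ turned the bias into a boundary term.

### 8.3 Proof of Theorem 4.1

Let $r\in\{4,q\}$. Two applications of the Burkholder–Davis–Gundy inequality, together with the inequalities of Minkowski and Hölder, give
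$$\|J_I[\mathsf x,\mathsf y]\|_{r/2}^2\lesssim\iint K_I(s,s')^2\,\|\mathsf x_s\|_r^2\,\|\mathsf y_{s'}\|_r^2\,ds\,ds'.$$
Young's inequality shows that $\int K_I(s,s')^2ds'\le\|f_j\|_{L^1}^2\int_If_i(u-s)^2du$. Hence
$$\|J_I[\mathsf x,\mathsf y]\|_{r/2}^2\lesssim\ell\,\sup_{s'}\|\mathsf y_{s'}\|_r^2\int_I\int f_i(u-s)^2\,\|\mathsf x_s\|_r^2\,ds\,du.\tag{8.4}$$
The same bound holds with $(\mathsf x,i)$ and $(\mathsf y,j)$ exchanged.

In particular, $\mathbb E|J_t-J_s|^{q/2}\lesssim(\ell|t-s|)^{q/4}$. As $q>4$, Kolmogorov's criterion shows that $\mathbb E\sup_t|J_t|\lesssim\sqrt\ell$, and that the processes $\ell^{-1/2}J$ are tight in $C[0,1]$. Together with (8.1) and (8.3), this proves the theorem. ∎

### 8.4 Proof of Theorem 5.1

Write $\ell=\ell_n$. By (2.1) and (2.2), the right-hand side of (8.1) is $O(r_n^{ij})=o(\sqrt\ell)$. In view of (8.3) and tightness, it suffices to find the stable limit of $\ell^{-1/2}J_I[\sigma^{(i)},\sigma^{(j)}]$, jointly for finitely many fixed disjoint intervals $I$. By (8.4), removing $(0,2\ell]$ from an interval does not affect this limit.

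**Freezing the volatility.** For $m\in\mathbb N$, define $\sigma^m$ on $((k-1)/m,k/m]$, $k\in\mathbb Z$, as the average of $\sigma$ over the preceding interval of length $1/m$. Then $\sigma^m$ is adapted, $\|\sigma^m_s\|_4\le\Lambda$, and $\sigma^m\to\sigma$ in $L^4(\Omega\times[-1,1])$.

By bilinearity and (8.4), replacing $\sigma$ with $\sigma^m$ changes $\ell^{-1/2}J_I$ by a variable whose second moment is $\lesssim\int_{-1}^1\|\sigma_s^m-\sigma_s\|_4^2\,ds$, uniformly in $\ell$. The claimed limit is also continuous under this approximation. We may therefore assume that $\sigma=\sigma^m$. After subdividing, we may further assume that $\sigma$ is constant on each $I$ and measurable at its left endpoint.

By (8.4) and the last bound in (8.2), replacing $\sigma$ with $\sigma1_I$ changes $J_I$ by $O(\ell)$ in $L^2$. What remains is
$$\sum_{k,l=1}^2\sigma^{ik}\sigma^{jl}J_I^{kl},\qquad J_I^{kl}=\iint_{I\times I}K_I(s,s')\,dW^{(k)}_sdW^{(l)}_{s'},\tag{8.5}$$
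where $\sigma^{ik}$ are the entries of $\sigma$ on $I$, and the $J_I^{kl}$ are double Wiener integrals.

**The Gaussian limit.** The operator norm of $\ell^{-1/2}K_I1_{I\times I}$ is at most $\ell^{-1/2}\|f_i\|_{L^1}\|f_j\|_{L^1}\lesssim\sqrt\ell$. For $s$ in the interior of $I$,
$$K_I(s,s-\ell y)=\int_{(I-s)/\ell}\varphi_i^\ell(x)\varphi_j^\ell(x+y)\,dx\longrightarrow\Psi(y).$$
The left-hand side is dominated by $\int\Phi(x)\Phi(x+y)\,dx$, which is square integrable in $y$. Hence
$$\ell^{-1}\,\mathbb E\big[J_I^{kl}J_I^{k'l'}\big]\longrightarrow|I|\,k_{ij}^2\big(\beta_11_{\{k=k',\,l=l'\}}+\beta_21_{\{k=l',\,l=k'\}}\big).$$
Integrals over different intervals are independent.

Theorem 3.3 now applies. Divided by $\sqrt\ell\,k_{ij}(\ell)$, the variables (8.5) converge stably to conditionally independent centred Gaussian variables with conditional variances
$$|I|\big(\beta_1c^{ii}c^{jj}+\beta_2(c^{ij})^2\big)=\int_Iv_s\,ds.$$
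This proves the first claim.

**The feasible version.** By Theorem 4.1, the variables $\hat c_k^{ii},\hat c_k^{jj},\hat c_k^{ij}$ differ from the corresponding block averages of $c$ by $O_{\mathbb P}(m_n\sqrt\ell)$, uniformly in $k$. The block averages converge to $c$ in $L^2([0,1])$ almost surely. Thus $\hat\Sigma_n\to\int_0^1v_s\,ds$ in probability.

The function $\Psi$ is continuous and $\Psi(0)=k_{ij}>0$, so both $\beta_1$ and $\beta_1+\beta_2$ are positive. Since $v\ge\min(\beta_1,\beta_1+\beta_2)\,c^{ii}c^{jj}$, the limit of $\hat\Sigma_n$ is positive. The second claim follows from stable convergence. ∎

### 8.5 Proof of Proposition 5.3

The Gamma kernel has Fourier transform $b_i\Gamma(1+\delta_i)(\lambda_i+\mathrm iz)^{-1-\delta_i}$. Setting $\lambda_i=0$ changes it by $O\big(|z|^{-1-\delta_i}\min(1,1/|z|)\big)$. Plancherel's identity therefore gives
$$\kappa_{ij}(\ell)=b_ib_jk_{ij}\,\ell^{H_i+H_j}(1+O(\ell)).$$
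By Theorem 4.1, for deterministic $\ell\to0$ with $n\ell\to\infty$,
$$R^{ij}(\ell)=b_ib_jk_{ij}\,\ell^{H_i+H_j}\Big(C_1^{ij}+O_{\mathbb P}\big(\sqrt\ell+(n\ell)^{-H}\big)\Big).\tag{8.6}$$
It follows that $\hat H_i(\ell)-H_i=O_{\mathbb P}(\sqrt\ell+(n\ell)^{-H})$.

In particular, $\tilde H-H=o_{\mathbb P}(1/\log n)$. With probability tending to one, $\hat\ell$ is thus one of three deterministic powers of $2$, each of order $n^{-2H/(2H+1)}$. For each of them, the errors in (8.6) and in $\hat H_i$ are $O_{\mathbb P}(n^{-H/(2H+1)})$.

The factors $b_i\ell^{H_i}$ cancel in the ratio, and $k_{ij}$ is a smooth positive function of $(\delta_i,\delta_j)$. This proves the claim. ∎
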